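\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\setenumerate{itemsep=3pt,topsep=3pt}
\setenumerate[1]{label=\upshape(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\qT}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subset}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Geodesic metrics on quasiconformal trees]{A short construction of geodesic metrics on quasiconformal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Bonk and Meyer: a doubling metric tree of bounded turning can be made geodesic, with Hausdorff dimension as close to $1$ as desired, by a quasisymmetric change of metric.
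\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A recurring problem in analysis on metric spaces is to replace a given metric by a better one while keeping relative distances under control. The maps that provide such control are the \emph{quasisymmetries}. These are the homeomorphisms $\varphi\colon (X,d)\to (Y,\varrho)$ that satisfy
\[
\frac{\varrho(\varphi(x),\varphi(y))}{\varrho(\varphi(x),\varphi(z))}
\le \eta\biggl(\frac{d(x,y)}{d(x,z)}\biggr)
\]
for some homeomorphism $\eta$ of $[0,\infty)$ and all triples of distinct points $x,y,z\in X$. When such a map exists, $X$ and $Y$ are \emph{quasisymmetrically equivalent}.

Tukia and V\"ais\"al\"a \cite{TV} found two conditions that together characterize the metric arcs equivalent to $[0,1]$ in this sense. The space must be \emph{doubling}: for some $N\in\N$, every ball can be covered by $N$ balls of half its radius. It must also be of \emph{bounded turning}: for some $L\ge1$, any two points $x,y$ lie in a compact connected set of diameter at most $Ld(x,y)$.

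Bonk and Meyer extended this result to trees. Here a \emph{tree} is a compact, connected, locally connected metric space with more than one point in which any two distinct points $x,y$ are the endpoints of exactly one arc $[x,y]$. A tree is \emph{quasiconformal} if it is doubling and of bounded turning. It is \emph{geodesic} if the length of $[x,y]$ always equals the distance between $x$ and $y$. The following statement combines \cite[Theorems~1.2 and~1.3]{BM20}.

\begin{theorem}[Bonk--Meyer]\label{thm:main}
Let $(\qT,d)$ be a quasiconformal tree and $\alpha>1$. Then there is a metric $\varrho$ on $\qT$ such that the identity map $(\qT,d)\to(\qT,\varrho)$ is a quasisymmetry and $(\qT,\varrho)$ is a geodesic tree of Hausdorff dimension at most $\alpha$.
\end{theorem}

Kinneberg \cite{Kin} had shown earlier that the dimension can be lowered in this way if the new metric is not required to be geodesic. More precise results are now available under separation conditions on the branch points (see \cite{BM22,CIV,IV}), but we know of no published proof of Theorem~\ref{thm:main} other than the original one. The purpose of this paper is to give a simpler proof.

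The argument runs as follows. We approximate $\qT$ from the inside by subtrees $T_0\sub T_1\sub\cdots$. Each $T_n$ is a finite union of arcs of diameter about $\delta^n$, called edges. To pass to the next level, we subdivide the edges and greedily attach new ones. Every edge of the next level becomes a child of a nearest old edge. By the pigeonhole principle, each edge $e$ contains a child $e^*$ that is far from the other old edges. All children of $e$ except $e^*$ receive the same small fraction $\eps$ of the weight of $e$, and $e^*$ receives what is needed to preserve the total weight along $e$. Then $\varrho(x,y)$ is the increasing limit of the total weight of the edges of level $n$ contained in $[x,y]$.

In \cite{BM20} the whole tree is instead cut into subtrees, called tiles. The cut points have to keep a controlled distance from branch points of every size, and finding them takes a multiscale argument. Moreover, a tile can be crossed in several ways, and weight is preserved for only one distinguished crossing. This makes it necessary to track main vertices and chains of tiles through all levels. None of these steps occurs below, because our edges may end anywhere and each edge is a single arc. We also obtain the distortion function directly, so we need neither a doubling estimate for $\varrho$ nor the theory of weak quasisymmetries.

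Several of the ideas are borrowed. The plan of building $\varrho$ from weights that are preserved along certain arcs and small elsewhere is that of \cite{BM20}, and so is the computation of the dimension. David, Eriksson-Bique, and Vellis \cite[Section~3]{DEV} used an exhaustion by finite subtrees, with counting arguments similar to ours, to construct bi-Lipschitz embeddings. The rule for the weights and the reason why nearby weights are comparable are adapted from the construction of doubling measures by K\"aenm\"aki, Rajala, and Suomala \cite[Section~3]{KRS}, which has predecessors in \cite{VK,Wu}. Our contribution is to apply this rule to arcs, so that it preserves length instead of mass. We do not use any result of these papers.

Section~\ref{sec:aux} contains two lemmas about arcs in a tree. Edges are constructed in Section~\ref{sec:edges}, their weights in Section~\ref{sec:weights}, and the metric $\varrho$ in Section~\ref{sec:metric}. The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:qs}. In Section~\ref{sec:remarks} we note that the Assouad dimension of $(\qT,\varrho)$ is also at most $\alpha$.

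\subsection{Notation}
We set $\N_0=\{0,1,2,\dots\}$ and $[x,x]=\{x\}$. Metric notions refer to $d$ unless $\varrho$ is indicated, and $B(x,r)$ is the \emph{closed} ball with center $x$ and radius $r$. A set is \emph{$r$-separated} if its points have mutual distances at least $r$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the doubling constant $N$ and the parameter $\eps$ of Section~\ref{sec:weights}. If $a\lesssim b\lesssim a$, we write $a\asymp b$.

\section{Auxiliary facts}\label{sec:aux}

Let $(\qT,d)$ be a quasiconformal tree. We recall that a connected set $S\sub\qT$ contains $[x,y]$ whenever it contains $x$ and $y$. Indeed, if $p\in[x,y]\setminus S$, then $S$ lies in a component of $\qT\setminus\{p\}$, and this component is open. Connected open subsets of a locally connected metric continuum are arcwise connected \cite[Theorem~8.26]{Na}, so there would be a second arc from $x$ to $y$.

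In particular, $[x,y]\sub[x,z]\cup[z,y]$ for all $x,y,z\in\qT$. As $[x,y]$ is connected, it follows that
\begin{equation}\label{eq:tripod}
[x,y]\cap[x,z]\cap[z,y]\ne\emptyset.
\end{equation}
It also follows that $(x,y)\mapsto\diam\,[x,y]$ is a metric that lies between $d$ and $Ld$. This metric is again doubling, and it gives every arc the same diameter as $d$ does. As in \cite[Section~2]{BM20}, we replace $d$ by this metric and rescale. So from now on
\begin{equation}\label{eq:diam}
\diam(\qT)=1\quad\text{and}\quad d(x,y)=\diam\,[x,y]\ \text{ for all }x,y\in\qT,
\end{equation}
and $N$ is the doubling constant after this change. By doubling, the size of an $r$-separated set in a ball of radius $\lambda r$ is bounded in terms of $N$ and $\lambda$.

\begin{lemma}\label{lem:ends}
Let $S\sub\qT$ be non-empty, compact, and connected, and let $x,y\in\qT$. Then
\[
[x,y]\setminus S\sub B(x,\dist(x,S))\cup B(y,\dist(y,S)).
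\]
If $[x,y]$ has at most one point in $S$, then $d(x,y)\le\dist(x,S)+\dist(y,S)$.
\end{lemma}

\begin{proof}
Let $x',y'\in S$ be nearest points to $x,y$. The connected set $[x,x']\cup S\cup[y',y]$ contains $[x,y]$, and by \eqref{eq:diam} the arcs $[x,x']$ and $[y',y]$ lie in the two balls. For the second claim we may assume $x\ne y$. Then $[x,y]\setminus S$ is dense in $[x,y]$. So the two closed balls cover the connected set $[x,y]$, and hence they intersect.
\end{proof}

Fix $o,o'\in\qT$ with $d(o,o')=1$. We call an arc $[a,b]$ \emph{radial} with \emph{tip} $b$ if $a\ne b$ and $a\in[o,b]$. Non-degenerate subarcs of radial arcs are radial. Two arcs \emph{overlap} if they have more than one point in common.

\begin{lemma}\label{lem:tips}
If two non-overlapping radial arcs have diameter at least $r$, then their tips have distance at least $r$.
\end{lemma}

\begin{proof}
Let the arcs be $[a,b]$ and $[a',b']$, with tips $b$ and $b'$. By \eqref{eq:tripod} there is a point $c\in[b,b']\cap[o,b]\cap[o,b']$. If $c$ belonged to neither $[o,a]$ nor $[o,a']$, then $[a,c]\sub[a,b]$ and $[a',c]\sub[a',b']$ would be non-degenerate terminal subarcs of $[o,c]$, and they would overlap. So we may assume $c\in[o,a]$. Then $[a,b]\sub[c,b]\sub[b',b]$, and \eqref{eq:diam} gives $d(b,b')\ge r$.
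\end{proof}

\section{Approximating the tree}\label{sec:edges}

In this section we construct the edges and single out the child $e^*$ of each edge $e$.

\begin{lemma}\label{lem:edges}
Let $0<\delta\le1/4$. There are finite families $\E^n$, $n\in\N_0$, each consisting of pairwise non-overlapping radial arcs, such that $\E^0=\{[o,o']\}$ and the following hold for every $n$:
\begin{enumerate}
\item\label{it:size} $\delta^n\le\diam(e)\le2\delta^n$ for all $e\in\E^n$.
\item\label{it:dense} The union $T_n$ of the arcs in $\E^n$ is connected and contains $o$, and $\dist(x,T_n)\le\delta^n$ for all $x\in\qT$.
\item\label{it:nested} Every arc in $\E^n$ is a union of arcs in $\E^{n+1}$. Each of the remaining arcs in $\E^{n+1}$ has at most one point in $T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $\E^0$ satisfies \ref{it:size} and \ref{it:dense}. Given $\E^n$, we set $r=\delta^{n+1}$ and form $\E^{n+1}$ in two steps.

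First we subdivide each $e\in\E^n$. As long as the remaining part of $e$ has diameter greater than $2r$, we cut off an initial subarc of diameter $r$. By the triangle inequality, what is left has diameter greater than $r$. So all resulting arcs have diameter in $[r,2r]$.

Next we attach further arcs one at a time. Let $S$ be the union of the arcs obtained so far, and suppose $\dist(x,S)>r$ for some $x\in\qT$. Let $a$ be the last point of $[o,x]$ in $S$, choose $b\in[a,x]$ with $d(a,b)=r$, and add the radial arc $[a,b]$. It meets $S$ exactly in $a$.

Both steps terminate, because the tips of the arcs produced are $r$-separated by Lemma~\ref{lem:tips} and $\qT$ is compact. The resulting family has the required properties.
\end{proof}

We call the arcs in $\E^n$ \emph{$n$-edges}, or edges of \emph{level} $n$. The $(n+1)$-edges contained in an $n$-edge $e$ are the \emph{pieces} of $e$. An $(n+1)$-edge that is not a piece of any $n$-edge is \emph{new}. Lemma~\ref{lem:ends} and \ref{it:dense} show that
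\begin{equation}\label{eq:ends}
[x,y]\setminus T_n\sub B(x,\delta^n)\cup B(y,\delta^n)
\end{equation}
for all $x,y\in\qT$ and $n\in\N_0$.

\subsection*{Fixing the constants}
If an $n$-edge meets $B(x,4\delta^n)$, then its tip lies in $B(x,6\delta^n)$. By Lemma~\ref{lem:tips} there is therefore a number $M=M(N)\in\N$, \emph{independent of $\delta$}, such that
\begin{equation}\label{eq:M}
\text{a ball of radius $4\delta^n$ meets at most $M$ edges of level $n$.}
\end{equation}
We now fix $\delta\coloneqq1/(40M)$ and corresponding families $\E^n$. The same argument then gives a number $K=K(N)\in\N$ such that
\begin{equation}\label{eq:K}
\text{a ball of radius $4\delta^n$ meets at most $K$ edges of level $n+1$.}
\end{equation}

\subsection*{Children and neighbors}
For each $(n+1)$-edge $f$ we choose an $n$-edge $e$ that minimizes $\dist(f,e)$. If $f$ is a piece, we choose the unique $n$-edge containing it. We call $e$ the \emph{parent} of $f$, and $f$ a \emph{child} of $e$.

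For an $n$-edge $e$ we set
\[
U(e)\coloneqq\{x\in\qT:\dist(x,e)\le2\delta^n\}.
\]
This set is connected, since by \eqref{eq:diam} it contains the arc from any of its points to a nearest point of $e$. It lies in a ball of radius $4\delta^n$. A child $f$ of $e$ satisfies $\dist(f,e)\le\delta^n$, so the points of $U(f)$ have distance at most $4\delta^{n+1}+\delta^n\le2\delta^n$ from $e$. Thus
\begin{equation}\label{eq:nest}
U(f)\sub U(e)\quad\text{if $f$ is a child of $e$.}
\end{equation}
In particular, $e$ has at most $K$ children.

Two edges $e,e'$ of the same level are \emph{neighbors} if $U(e)\cap U(e')\ne\emptyset$; we allow $e=e'$. By \eqref{eq:nest}, the parents of neighbors are neighbors.

\begin{lemma}\label{lem:central}
Every edge $e$ has a piece $e^*$ all of whose neighbors are children of $e$.
\end{lemma}

\begin{proof}
Let $n$ be the level of $e$, and $s\coloneqq\delta^n/M=40\delta^{n+1}$. Let $x_0$ be an endpoint of $e$, and choose $x_1,\dots,x_M\in e$ with $d(x_0,x_j)=js$. These $M+1$ points are $s$-separated. An $n$-edge $e'\ne e$ does not overlap $e$, so by Lemma~\ref{lem:ends} it has distance less than $s/2$ from at most one of them. By \eqref{eq:M}, at most $M$ edges of level $n$ come this close to any of the points. Hence one of the points, say $z$, satisfies
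\[
\dist(z,e')\ge s/2=20\delta^{n+1}\quad\text{for all }e'\in\E^n\setminus\{e\}.
\]
Let $e^*$ be a piece of $e$ containing $z$. If $f$ is a neighbor of $e^*$, then $\dist(f,e^*)\le4\delta^{n+1}$, and so $f\sub B(z,8\delta^{n+1})$. Therefore
\[
\dist(f,e)\le8\delta^{n+1}<12\delta^{n+1}\le\dist(f,e')
\]
for every $n$-edge $e'\ne e$, and $e$ is the parent of $f$.
\end{proof}

We fix one such piece $e^*$ for each edge $e$ and call it \emph{central}.

\section{Weights of edges}\label{sec:weights}

Fix a parameter $0<\eps\le1/K$. The $0$-edge gets weight $1$. Suppose that the weight $w(e)$ of an edge $e$ has been defined, and let $\ell$ be the number of pieces of $e$. For each child $f$ of $e$, new or not, we set
\[
w(f)\coloneqq
\begin{cases}
\eps\,w(e)&\text{if }f\ne e^*,\\
(1-(\ell-1)\eps)\,w(e)&\text{if }f=e^*.
\end{cases}
\]
The pieces of $e$ have smaller diameter than $e$, so $2\le\ell\le K$. Hence
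\begin{equation}\label{eq:decay}
\eps\,w(e)\le w(f)\le(1-\eps)\,w(e),
\end{equation}
and every $n$-edge has weight at most $(1-\eps)^n$.

The weights of the pieces of $e$ add up to $w(e)$. So for $m\ge n$, repeated subdivision writes an $n$-edge $e$ as a union of $m$-edges of total weight $w(e)$. No other $m$-edge lies in $e$, as it would overlap one of these. Thus
\begin{equation}\label{eq:conserve}
\sum_{g\in\E^m,\ g\sub e}w(g)=w(e).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $n,k\in\N_0$, $e\in\E^n$, and $f\in\E^{n+k}$. If $U(e)\cap U(f)\ne\emptyset$, then
\[
\eps^{k+1}\le\frac{w(f)}{w(e)}\le\eps^{-1}(1-\eps)^k.
\]
\end{lemma}

\begin{proof}
Suppose first that $k=0$, so that $e$ and $f$ are neighbors. We use induction on $n$, the case $n=0$ being trivial. If $e$ and $f$ have the same parent, the claim follows from \eqref{eq:decay}. If their parents differ, then neither $e$ nor $f$ is central, by Lemma~\ref{lem:central}. So $w(f)/w(e)$ equals the ratio of the weights of the parents. The parents are neighbors, and the induction hypothesis applies.

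For general $k$, the ancestor of $f$ of level $n$ is a neighbor of $e$ by \eqref{eq:nest}. We apply the case $k=0$ to this ancestor and then use \eqref{eq:decay} $k$ times.
\end{proof}

\section{The geodesic metric}\label{sec:metric}

For $x,y\in\qT$ we define
\[
\varrho_n(x,y)\coloneqq\sum_{e\in\E^n,\ e\sub[x,y]}w(e)
\qquad\text{and}\qquad
\varrho(x,y)\coloneqq\lim_{n\to\infty}\varrho_n(x,y).
\]
The limit exists in $[0,\infty]$, because $\varrho_n\le\varrho_{n+1}$ by \eqref{eq:conserve}. We first bound it from above.

\begin{lemma}\label{lem:upper}
If $e$ is an edge and $x,y\in U(e)$, then $\varrho(x,y)\le C_0w(e)$, where $C_0\coloneqq2K\eps^{-2}$.
\end{lemma}

\begin{proof}
Let $n$ be the level of $e$. Since $U(e)$ is connected, it contains $J\coloneqq[x,y]$. Let $F_1$ be the set of all $(n+1)$-edges that overlap $J$. For $k\ge2$, let $F_k$ be the set of \emph{new} $(n+k)$-edges that overlap $J$.

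By \eqref{eq:K} we have $\#F_1\le K$. For $k\ge2$, an edge in $F_k$ has at most one point in $T_{n+k-1}$, so it meets $J\setminus T_{n+k-1}$. By \eqref{eq:ends} this set lies in two balls of radius $\delta^{n+k-1}$, and \eqref{eq:K} gives $\#F_k\le2K$.

Now let $m>n$, and let $g\sub J$ be an $m$-edge. Among the edges of level greater than $n$ that contain $g$, let $f$ have the least level, say $n+k\le m$. Then $k=1$ or $f$ is new, and so $f\in F_k$. Hence \eqref{eq:conserve} and Lemma~\ref{lem:compare} give
\[
\varrho_m(x,y)\le\sum_{k=1}^{m-n}\sum_{f\in F_k}w(f)
\le2K\eps^{-1}w(e)\sum_{k=1}^\infty(1-\eps)^k\le C_0w(e).
\]
The claim follows by letting $m\to\infty$.
\end{proof}

For the lower bound it will be enough to find one edge in $[x,y]$.

\begin{lemma}\label{lem:lower}
If $n\in\N_0$ and $d(x,y)>4\delta^n$, then $[x,y]$ contains an $(n+1)$-edge.
\end{lemma}

\begin{proof}
Choose $x_0,\dots,x_M\in[x,y]$ with $d(x,x_j)=(2+j/M)\delta^n$. These points have distance greater than $\delta^n$ from both $x$ and $y$, so they lie in $T_n$ by \eqref{eq:ends}. By \eqref{eq:M}, two of them lie in the same $n$-edge $e$. The arc between these two points is contained in $e\cap[x,y]$ and has diameter at least $\delta^n/M=40\delta^{n+1}$. It must contain a piece of $e$. Otherwise it would be covered by two adjacent pieces and have diameter at most $4\delta^{n+1}$.
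\end{proof}

For each $x\in\qT$ and $n\in\N_0$ we choose an $n$-edge $e_n(x)$ within distance $\delta^n$ of $x$, and set $w_n(x)\coloneqq w(e_n(x))$. Note that $B(x,\delta^n)\sub U(e_n(x))$.

\begin{proposition}\label{prop:metric}
For $x,y\in\qT$ and $n\in\N_0$ we have
\begin{equation}\label{eq:main}
\varrho(x,y)\asymp w_n(x)\quad\text{whenever}\quad\delta^{n+1}<d(x,y)\le\delta^n.
\end{equation}
Moreover, $\varrho$ is a metric that induces the same topology as $d$, and $(\qT,\varrho)$ is a geodesic tree.
\end{proposition}

\begin{proof}
In the situation of \eqref{eq:main} we have $[x,y]\sub U(e_n(x))$, so $\varrho(x,y)\le C_0w_n(x)$ by Lemma~\ref{lem:upper}. Since $d(x,y)>4\delta^{n+2}$, Lemma~\ref{lem:lower} provides an $(n+3)$-edge $f\sub[x,y]$. Then $\varrho(x,y)\ge w(f)\ge\eps^4w_n(x)$ by Lemma~\ref{lem:compare}. This proves \eqref{eq:main}. In particular, $0<\varrho(x,y)<\infty$ for $x\ne y$. By definition, $\varrho$ is symmetric and $\varrho(x,x)=0$.

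Let $c\in[x,y]$. Each $n$-edge in $[x,y]$ lies in exactly one of $[x,c]$ and $[c,y]$, unless $c$ lies strictly between its endpoints. There is at most one such exceptional $n$-edge, and its weight is at most $(1-\eps)^n$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:add}
\varrho(x,y)=\varrho(x,c)+\varrho(c,y)\quad\text{for all }c\in[x,y].
\end{equation}
Given any $z\in\qT$, take $c$ in the intersection \eqref{eq:tripod}. Then \eqref{eq:add} gives $\varrho(x,c)\le\varrho(x,z)$ and $\varrho(c,y)\le\varrho(z,y)$, and hence $\varrho(x,y)\le\varrho(x,z)+\varrho(z,y)$. So $\varrho$ is a metric.

Since $w_n(x)\le(1-\eps)^n$, the identity map $(\qT,d)\to(\qT,\varrho)$ is continuous by \eqref{eq:main}. By compactness it is a homeomorphism. Thus $(\qT,\varrho)$ is a tree with the same arcs as $(\qT,d)$, and by \eqref{eq:add} the $\varrho$-length of $[x,y]$ is $\varrho(x,y)$.
\end{proof}

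\section{Quasisymmetry and Hausdorff dimension}\label{sec:qs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\alpha>1$ and $K$ does not depend on $\eps$, we can choose $\eps\in(0,1/K]$ with $K\eps^\alpha\le\eps$. Let $\varrho$ be the corresponding metric. In view of Proposition~\ref{prop:metric}, it remains to estimate the distortion of the identity map and the dimension of $(\qT,\varrho)$.

Define $p,q>0$ by $\delta^p=1-\eps$ and $\delta^q=\eps$. Let $x,y,z\in\qT$ be distinct, set $t\coloneqq d(x,y)/d(x,z)$, and choose $n,m\in\N_0$ with
\[
\delta^{n+1}<d(x,y)\le\delta^n\quad\text{and}\quad\delta^{m+1}<d(x,z)\le\delta^m.
\]
Then $\delta^{n-m}\le t/\delta$. Both $U(e_n(x))$ and $U(e_m(x))$ contain $x$. We use \eqref{eq:main}, together with the upper bound in Lemma~\ref{lem:compare} if $n\ge m$ and the lower bound if $n<m$, and find that
\[
\frac{\varrho(x,y)}{\varrho(x,z)}\asymp\frac{w_n(x)}{w_m(x)}
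\le\eps^{-1}\max\{(1-\eps)^{n-m},\eps^{n-m}\}
\lesssim\max\{t^p,t^q\}.
\]
So the identity map is a quasisymmetry.

An edge $e$ has one central child and at most $K$ others. Hence
\begin{equation}\label{eq:alpha}
\sum_{f\text{ child of }e}w(f)^\alpha
\le\bigl((1-\eps)^\alpha+K\eps^\alpha\bigr)w(e)^\alpha\le w(e)^\alpha.
\end{equation}
By induction, $\sum_{e\in\E^n}w(e)^\alpha\le1$ for every $n$. The sets $U(e)$, $e\in\E^n$, cover $\qT$, and by Lemma~\ref{lem:upper} they satisfy
\[
\diam_\varrho(U(e))\le C_0(1-\eps)^n
\quad\text{and}\quad
\sum_{e\in\E^n}\diam_\varrho(U(e))^\alpha\le C_0^\alpha.
\]
Letting $n\to\infty$, we see that $(\qT,\varrho)$ has finite $\alpha$-dimensional Hausdorff measure. Its Hausdorff dimension is therefore at most $\alpha$.
\end{proof}

\section{Remarks}\label{sec:remarks}

The proof is quantitative. It gives $\eta(t)=C\max\{t^p,t^q\}$, where $C,p,q$ depend only on $\alpha$ and on the doubling and bounded turning constants of the original metric.

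The same metric $\varrho$ also has \emph{Assouad dimension} at most $\alpha$. To see this, let $0<r\le R$, and let $A\sub\qT$ be a set with at least two points whose mutual $\varrho$-distances lie in $[r,R]$. It suffices to show that $\#A\lesssim(R/r)^\alpha$.

Fix $x\in A$, and let $n$ be maximal with $A\sub B(x,\delta^n)$. Then $r\lesssim w_n(x)\lesssim R$ by \eqref{eq:main}. Let $G$ be the set of $n$-edges $e$ with $U(e)\cap A\ne\emptyset$. We have $\#G\le M$ by \eqref{eq:M}, and $w(e)\asymp w_n(x)$ for $e\in G$ by Lemma~\ref{lem:compare}.

For $z\in A$ choose $m\ge n$ with $C_0w_m(z)<r$. Among $e_m(z)$ and its ancestors of level at least $n$, let $f_z$ be the edge of least level with $C_0w(f_z)<r$. By \eqref{eq:nest} we have $z\in U(f_z)$, and $f_z$ belongs to $G$ or descends from an edge in $G$. In both cases $w(f_z)\gtrsim r$; in the second case this follows from minimality and \eqref{eq:decay}. By Lemma~\ref{lem:upper} we have $U(f_z)\cap A=\{z\}$. So the edges $f_z$ are distinct, and none descends from another. Iterating \eqref{eq:alpha}, we conclude that
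\[
r^\alpha\,\#A\lesssim\sum_{z\in A}w(f_z)^\alpha\le\sum_{e\in G}w(e)^\alpha\lesssim R^\alpha.
\]

Bonk and Meyer ask in \cite[Section~10]{BM20} whether a weaker form of Theorem~\ref{thm:main} holds without the doubling condition. Our argument does not address this question, since the choice of $\delta$ and $\eps$ rests on the uniform bounds \eqref{eq:M} and \eqref{eq:K}.

\end{document}
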